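# Xu's theorem on SU(3)₉ ⊂ E₆ by counting summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu proved that the conformal inclusion SU(3)₉ ⊂ (E₆)₁ has a noncommutative dual fusion ring, that its ring of sectors is not generated by the subsectors of the braided endomorphisms, and that it violates the Kac–Wakimoto hypothesis. We give a short direct proof. The key point is that the vacuum representation restricts to six summands, while another level-one representation restricts to three. Frobenius reciprocity turns this difference into a pair of noncommuting sectors. In an independent section we give an elementary proof of the level-rank theorem from the same paper.

## 1. The theorem and earlier work

Let $N\subset M$ be the Jones–Wassermann subfactor of $SU(3)_9\subset (E_6)_1$. Let $\iota:N\to M$ be the inclusion, and put
$$\theta=\bar\iota\iota,\qquad \gamma=\iota\bar\iota .$$
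Each level-9 weight $\lambda$ gives a sector $\lambda$ of $N$ and two induced ("braided") sectors $a_\lambda,\tilde a_\lambda$ of $M$.

The *fusion ring* is spanned by the irreducible subsectors of the powers of $\theta$, and the *dual fusion ring* by those of the powers of $\gamma$. The ring $A_\rho$ is spanned by the irreducible subsectors of all $\iota\lambda\bar\iota$. (Xu's $\rho$ is our $\bar\iota$.)

The Kac–Wakimoto hypothesis [KW] asserts that $S_{\lambda\mu}\overline{S_{ij}}\ge0$ whenever $\lambda$ and $\mu$ occur in the restrictions of the level-one representations $i$ and $j$, respectively.

**Theorem A** (Xu [X, Theorem 3.4]). *For $SU(3)_9\subset(E_6)_1$:*

1. *the ring $A_\rho$ is not generated by the subsectors of the $a_\lambda$ and $\tilde a_\lambda$;*
2. *the dual fusion ring is not commutative;*
3. *the Kac–Wakimoto hypothesis is false.*

In (1), as in Xu's proof, "generated" means generated as a ring, over $\mathbb Z$ or $\mathbb C$. If one may also pass to subsectors of mixed products, one obtains all of $A_\rho$ [BEK].

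**Earlier proofs.** Xu uses the homomorphism, reciprocity and commutation theorems for induced sectors from [X1]. He determines the joint spectrum of the induced fusion matrices using modular invariance, and derives two criteria from it. He then decomposes $a_{(2,1)}^2$, $a_{(4,2)}$ and $a_{(5,1)}$ explicitly.

Böckenhauer and Evans redeveloped this theory and obtained the commutation theorem from a relative braiding [BE]. With Kawahigashi, they used the double triangle algebra to show that the complexification of $A_\rho$ is $\bigoplus\mathrm{Mat}(Z_{\lambda\mu})$, where $Z$ is the modular invariant [BEK]. This gives the noncommutativity of $A_\rho$, which contains the dual fusion ring. Evans [E] analyses the full system of sectors for this example. Dong, Ren and Xu [DRX] study the Kac–Wakimoto hypothesis through a categorical form of Xu's spectral method.

**What is new.** The proof below uses none of these structure theorems and decomposes no induced sector.

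- The spectral analysis is replaced by one application of Frobenius reciprocity (§3.1). This is the main simplification, and I have not found it in the literature.
- Parts (2) and (3) do not involve induced sectors at all. Part (2) needs one further Littlewood–Richardson tableau, and part (3) one character value.
- Part (1) uses only the definition of the induced sectors and locality. The ideas that an induced endomorphism is trivial on one side [LR], and that disjointly localized endomorphisms commute (Doplicher–Haag–Roberts), are old.

Theorem A contains the first two of the three applications announced in [X]. The third is reproved in §4.

## 2. Background

We use the standard description of the subfactor; see [W], [LR] and [BE, parts I and II].

**Nets.** The loop groups give local nets $\mathcal A\subset\mathcal B$ on the punctured circle. Both are strongly additive and satisfy Haag duality in their vacuum representations. For a fixed interval $I$, the inclusion $N=\mathcal A(I)\subset M=\mathcal B(I)$ is a type III subfactor of finite index. The sectors $\lambda$ obey the usual level-9 fusion rules. The endomorphism $\gamma$ extends to the net $\mathcal B$, with $\theta=\gamma|_{\mathcal A}$. If a representation of $\mathcal B$ has sector $\tau$, its restriction to $\mathcal A$ has sector $\bar\iota\tau\iota$.

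**Sectors.** Write $\langle x,y\rangle=\dim\operatorname{Hom}(x,y)$, and write $x\prec y$ if $x$ is a subsector of $y$. Frobenius reciprocity says that
$$\langle xy,z\rangle=\langle y,\bar xz\rangle=\langle x,z\bar y\rangle .$$

**Branching rules.** Let $\sigma$ be the level-one sector of $E_6$ with lowest energy space $\mathbf{27}$. It is an automorphism, given by conjugation with a path from $1$ to a central element, and it can be localized in any interval. Label the weights of $SU(3)$ by Young diagrams. The branching rules [KS], which are also Xu's starting point, are
$$
\begin{aligned}
\bar\iota\iota&=(0,0)+(9,0)+(9,9)+(8,4)+(5,1)+(5,4),\\
\bar\iota\sigma\iota&=(4,2)+(7,2)+(7,5).
\end{aligned}
$$
From now on $\mu=(4,2)$.

## 3. Proof of Theorem A

### 3.1. The sectors σ and γ do not commute

By Frobenius reciprocity and the branching rules,
$$
\langle\sigma\gamma,\gamma\sigma\rangle
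=\langle\sigma\iota\bar\iota,\iota\bar\iota\sigma\rangle
=\langle\bar\iota\sigma\iota,\bar\iota\sigma\iota\rangle=3 .
$$
Since $\sigma$ is an automorphism,
$$
\langle\gamma\sigma,\gamma\sigma\rangle=\langle\gamma,\gamma\rangle=\langle\bar\iota\iota,\bar\iota\iota\rangle=6 .
$$
Hence $\sigma\gamma\ne\gamma\sigma$ as sectors.

### 3.2. Proof of (2)

By §3.1, it suffices to show that $\sigma\prec\gamma^3$.

The $SU(3)$-module $V_{(5,4)}\otimes V_{(5,1)}$ contains $V_{(7,5,3)}=V_\mu$. Indeed, the skew shape $(7,5,3)/(5,4)$ has the Littlewood–Richardson filling with rows $11$, $2$, $111$.

Every summand of this tensor product has level at most $5+5=10$. So the Kac–Walton rule [K, Exercise 13.35] at level 9 merely deletes the summands of level 10. Thus $\mu\prec(5,4)(5,1)\prec\theta^2$.

Finally, $\langle\sigma,\iota\mu\bar\iota\rangle=\langle\bar\iota\sigma\iota,\mu\rangle=1$, so
$$\sigma\prec\iota\mu\bar\iota\prec\iota\theta^2\bar\iota=\gamma^3.\qquad\square$$

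### 3.3. Proof of (1)

We show that $\sigma$ commutes with every subsector of $a_\lambda$ and of $\tilde a_\lambda$. It then commutes with the ring they generate. By §3.1, that ring does not contain $\gamma\in A_\rho$.

Recall the definition of the induced sectors. Localize $\lambda$ in $I$, and choose a unitary $u$ of $\mathcal A$ such that $\operatorname{Ad}u\circ\lambda$ is localized in an interval adjacent to $I$. The braiding operator is $\varepsilon=\theta(u^*)u$, and the induced endomorphism is
$$\alpha=\gamma^{-1}\circ\operatorname{Ad}\varepsilon\circ\lambda\circ\gamma .$$
The two sides of $I$ give $a_\lambda$ and $\tilde a_\lambda$. Since $\operatorname{Ad}u\circ\lambda$ fixes $\gamma(M)\subset N$ pointwise, the definition reduces to
$$\alpha(x)=u^*xu\qquad(x\in M).$$

Cut $I$ into two intervals $I_1,I_2$, with $I_2$ on the side to which $\lambda$ is moved. Choose the representatives so that $\sigma$ is localized in $I_1$ and $\lambda$ in $I_2$. By Haag duality, $u$ belongs to the algebra of an interval disjoint from $I_1$. Therefore $\alpha$ fixes $\mathcal B(I_1)$ pointwise. Also $\sigma(u)=u$, so $\sigma\alpha=\alpha\sigma$.

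A subsector of $\alpha$ is represented by $\beta=t^*\alpha(\cdot)t$, where $t\in M$ is an isometry and $p=tt^*$ commutes with $\alpha(M)$. By strong additivity and Haag duality,
$$p\in\mathcal B(I_1)'\cap\mathcal B(I)=\mathcal B(I_2),$$
so $\sigma(p)=p$. Hence $w=\sigma(t)^*t$ is unitary, and
$$w\,\beta\sigma(x)\,w^*=\sigma(t)^*\,\alpha\sigma(x)\,\sigma(t)=\sigma\beta(x)\qquad(x\in M).$$
Thus $\beta\sigma=\sigma\beta$ as sectors. $\square$

### 3.4. Proof of (3)

We use the Kac–Peterson formula for $S$ [K, Chapter 13]. Let $\delta$ be the Weyl vector of $SU(3)$, so that $\mu+\delta=3\delta$. We have $S_{0\mu}>0$, and $S_{\mu\mu}/S_{0\mu}$ is the character of $V_\mu$ at
$$\exp(-2\pi i(\mu+\delta)/12)=\exp(-2\pi i\delta/4).$$
The positive roots have heights $1,1,2$, so Weyl's formula gives
$$\frac{S_{\mu\mu}}{S_{0\mu}}=\left(\frac{\sin(3\pi/4)}{\sin(\pi/4)}\right)^{2}\frac{\sin(3\pi/2)}{\sin(\pi/2)}=-1 .$$

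The highest weight $\omega$ of $\mathbf{27}$ has $(\omega,\omega)=4/3$. So $S_{\sigma\sigma}=3^{-1/2}e^{-2\pi i(\omega,\omega)}$ is not real. Thus $S_{\mu\mu}\overline{S_{\sigma\sigma}}$ is not real, although $\mu$ occurs in the restriction of $\sigma$. $\square$

This completes the proof of Theorem A.

## 4. The level-rank theorem

Let $n\ge2$, $m=n+2$ and $\kappa=n+m$. Let $\theta_n$ and $\theta_m$ be the restrictions of the vacuum representations for
$$SU(n)_m\subset SU(n(n+1)/2)_1,\qquad SU(m)_n\subset SU(m(m-1)/2)_1 .$$

**Theorem B** (Xu [X, Theorem 4.2]). *The fusion rings of these two subfactors are isomorphic. The isomorphism $\phi$ is determined by the condition that $\lambda\otimes\overline{\phi(\lambda)}$ occurs in the vacuum representation of $SU(nm)_1$.*

Xu uses induced sectors to prove that $\phi$ is multiplicative; Ostrik and Sun [OS] later lifted $\phi$ to a tensor equivalence. Xu then matches $\theta_n$ with $\theta_m$ up to the action of the centre, and finishes with arguments about conformal weights and dimensions. That level-rank duality exchanges these two embeddings is also noted in [ABMV].

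We use coordinates in which there is no central ambiguity and the matching is immediate. The ingredients, complementary subsets of a circle and complementary minors, are classical in level-rank duality; see [ABI].

### 4.1. The map

Let $\{r,s\}=\{n,m\}$. Write weights of $SU(r)$ as vectors with coordinate sum zero. Put $\delta_j=(r+1)/2-j$ and $\mathbf e(x)=\exp(2\pi ix/\kappa)$. For a weight $\lambda$ of $SU(r)_s$, set
$$T(\lambda)=\{\mathbf e(\lambda_j+\delta_j):1\le j\le r\}.$$

Let $P_r$ be the set of these weights that lie in the root lattice. It spans a subring $R_r$ of the Verlinde ring. The open alcove parametrizes the regular conjugacy classes of $SU(r)$. Hence $T$ is a bijection from $P_r$ onto the $r$-element subsets with product $1$ of
$$Z_r=\{z:z^\kappa=(-1)^{r-1}\}.$$
The product of all elements of $Z_r$ is $(-1)^s$, and $-Z_r=Z_s$. Therefore
$$T(\phi\lambda)=-\bigl(Z_r\setminus T(\lambda)\bigr)$$
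defines mutually inverse bijections $\phi$ between $P_n$ and $P_m$. We have $\phi(0)=0$, since $T(0)$ is an arc centred at $1$. We check in §4.4 that this is Xu's map.

### 4.2. The map is a ring isomorphism

For an $r$-element set $A\subset\{0,\dots,\kappa-1\}$, let $t_A=\operatorname{diag}(\mathbf e(a))_{a\in A}$.

By the Verlinde formula, evaluation of characters at the regular $t\in SU(r)$ with $t^\kappa$ central gives a separating family of homomorphisms on the Verlinde ring. Up to scalars and conjugacy, these $t$ are the $t_A$. Scalars act trivially for weights in $P_r$. So the maps $\lambda\mapsto\chi_\lambda(t_A)$ form a separating family of homomorphisms $R_r\to\mathbb C$.

Put $\Delta(A,T)=\det(z^a)_{a\in A,\,z\in T}$. The matrix $\kappa^{-1/2}(z^a)_{0\le a<\kappa,\,z\in Z_r}$ is unitary. Weyl's formula and Jacobi's identity for complementary minors give
$$
\chi_\lambda(t_A)=\pm\frac{\Delta(A,T(\lambda))}{\Delta(A,T(0))}
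=\pm\overline{\left(\frac{\Delta(A^c,T(\lambda)^c)}{\Delta(A^c,T(0)^c)}\right)}
=\pm\overline{\chi_{\phi\lambda}(t_{A^c})},
$$
with signs independent of $A$. In the last step, replacing each $z$ by $-z$ multiplies both determinants by the same factor.

For $A=\{0,\dots,r-1\}$, both characters are quantum dimensions and hence positive. So the final sign is $+$. Since fusion coefficients are real, $\phi:R_r\to R_s$ is a ring isomorphism.

### 4.3. The map matches the two vacuum sectors

Let $\Omega=iZ_n$, which is the set of $\kappa$-th roots of unity. Call $H\subset\Omega$ a *half-system* if $H\sqcup\overline H=\Omega\setminus\{\pm1\}$. In our coordinates, the branching rules of Levstein and Liberati [LL], which Xu also uses, read:

- $\theta_n$ is the sum of the $\lambda\in P_n$ for which $iT(\lambda)$ is a half-system;
- $\theta_m$ is the sum of the $\lambda\in P_m$ for which $iT(\lambda)$ is the union of $\{\pm1\}$ and a half-system.

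The appendix derives them in this form.

Now $iT(\phi\lambda)=-(\Omega\setminus iT(\lambda))$. Complementation exchanges the two kinds of set, and negation preserves each kind. Hence $\phi(\theta_n)=\theta_m$.

By §4.2, $\phi$ matches the irreducible summands of $\theta_n^k$ with those of $\theta_m^k$ for every $k$. It therefore restricts to an isomorphism of the two fusion rings.

### 4.4. The map is Xu's

Let $\lambda\in P_r$ have Young diagram $Y$ with $ra$ boxes. Its unique partner in the vacuum representation of $SU(rs)_1$ is $J^{-a}Y^t$ ([ABI]; [OS, Theorem 4.1]). Here $J$ is the rotation $\Lambda_j\mapsto\Lambda_{j+1}$ of the affine weights of $SU(s)$. It multiplies $T$ by $e^{-2\pi i/s}$, so
$$T(J^{-a}Y^t)=\{\mathbf e(Y^t_j+(s+1)/2-j+a):1\le j\le s\}.$$

The numbers $Y_l+r-l$ for $1\le l\le r$ and $r-1+j-Y^t_j$ for $1\le j\le s$ partition $\{0,\dots,\kappa-1\}$ [M, I.(1.7)]. Subtract $(r-1)/2+a$ from each and apply $\mathbf e$. The first family gives $T(\lambda)$. Multiplying the second by $-1=\mathbf e(-\kappa/2)$ gives
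$$T(\phi\lambda)=\{\mathbf e(j-Y^t_j-(s+1)/2-a):1\le j\le s\}=\overline{T(J^{-a}Y^t)}.$$
So $\phi\lambda$ is the conjugate of the partner of $\lambda$. This proves Theorem B. $\square$

## Appendix. The branching rules of §4.3

This is the standard argument from the denominator identity, going back to Kac–Peterson and Nahm. It is included so that the conventions can be checked.

Take $(r,E,\mathfrak g)=(n,S^2\mathbb C^n,C_n)$ or $(m,\Lambda^2\mathbb C^m,D_m)$. The positive roots of $\mathfrak g$ are those of $\mathfrak{sl}_r$ together with the $GL(r)$-weights of $E$. The Weyl vector $\delta_{\mathfrak g}$ is $(n,\dots,1)$ or $(n+1,\dots,0)$. In both cases $\delta_{\mathfrak g}=\delta+\frac\kappa4(1,\dots,1)$, so
$$iT(\lambda)=\{\mathbf e((\lambda+\delta_{\mathfrak g})_j):1\le j\le r\}.$$

Give $e^x$ the degree $\sum x_j$. By the boson–fermion correspondence, the vacuum character $\mathrm{ch}$ of $SU(E)_1$ is the degree-zero part of
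$$\prod_{k\ge1}\Bigl[(1-q^k)\prod_{\beta\in\mathrm{wt}\,E}(1-q^ke^\beta)(1-q^{k-1}e^{-\beta})\Bigr].$$
Write $\mathcal D$ for the affine Weyl denominator. Comparing products shows that $\mathcal D_{\mathfrak{sl}_r}\cdot\mathrm{ch}$ is the degree-zero part of $e^{\delta-\delta_{\mathfrak g}}\mathcal D_{\mathfrak g}$.

By the denominator identity [K, Chapters 10 and 12], $\mathcal D_{\mathfrak g}$ has exactly one term $\pm q^{c(x)}e^x$ for each $x$ in the affine Weyl orbit of $\delta_{\mathfrak g}$. This orbit consists of the integer vectors congruent modulo $\kappa$ to a signed permutation of $\delta_{\mathfrak g}$. For $D_m$, the two parity conditions disappear because $\delta_{\mathfrak g}$ has coordinates $0$ and $\kappa/2$.

By the Weyl–Kac formula, the multiplicity of $\lambda$ is the coefficient of $e^{\lambda+\delta}$ in $\mathcal D_{\mathfrak{sl}_r}\cdot\mathrm{ch}$, evaluated at $q=1$. Being nonnegative, it equals $1$ if $\lambda+\delta_{\mathfrak g}$ lies in the orbit, and $0$ otherwise. This is the stated rule.
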